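\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{{\sf K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\heading}[1]{\medskip\par\noindent{\bf #1}}

\title{An optimal cutting lemma for arbitrary convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the cutting lemma for hyperplanes extends, with the same optimal
bound, to arbitrary compact convex sets. If no point of $\R^d$ lies in more than
$\omega$ of $n$ given compact convex sets, then every simplex can be dissected
into $O(r^d)$ simplices, each meeting at most $(1+\eta)\omega+n/r$ of the sets.
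Here $d$ and $\eta>0$ are fixed, and nothing is assumed about the complexity of
the sets. The proof transfers the problem to hyperplanes by a minimax argument.
As a corollary, the faces of a $d$-representable complex on $n$ vertices can be
covered by $O((n/s)^d)$ sets of at most $s$ vertices, for every $s\le n$ that is
at least twice the size of the largest face. We deduce versions of the
Szemer\'edi--Trotter theorem and of Beck's theorem for convex sets in every
dimension. Each of them contains Tancer's theorem on the non-representability of
finite projective planes.
\end{abstract}

\section{Introduction}

\heading{Nerves of convex sets.}
A basic problem of combinatorial geometry is to describe how convex sets in
$\R^d$ can intersect. The \emph{nerve} of a family $\F=(K_1,\dots,K_n)$ is the
simplicial complex whose faces are the sets $\sigma\subseteq[n]$ with
$\bigcap_{i\in\sigma}K_i\ne\emptyset$. Nerves of convex sets in $\R^d$ are
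called \emph{$d$-representable}. The \emph{depth} of $\F$ is the largest number
of its members with a common point.

Wegner~\cite{wegner} showed that $d$-representable complexes have a
combinatorial property called $d$-collapsibility. It accounts for much of the
theory, including the upper bound theorem of Kalai~\cite{kalai} and
Eckhoff~\cite{eckhoff} and, by the work of Alon, Kalai, Matou\v{s}ek and
Meshulam~\cite{akmm}, the $(p,q)$-theorem. The latter authors asked whether
collapsibility characterizes representability up to a change of the dimension.
Tancer~\cite{tancer} showed that it does not. The complex whose maximal faces
are the lines of a projective plane of order $q$ is $2$-collapsible, but it is
not $d$-representable if $q$ is large in terms of $d$.

So convex sets obey restrictions that collapsibility does not see. In this paper
we identify a general restriction of this kind and prove it with the optimal
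order of magnitude.

\heading{Cuttings.}
A \emph{simplex} is always closed and $d$-dimensional. A \emph{dissection} of a
simplex $S$ is a finite set of simplices with disjoint interiors whose union is
$S$. The constants in the $O(\cdot)$ and $\Omega(\cdot)$ notation depend only
on~$d$.

The cutting lemma, due to Clarkson~\cite{clarkson} and in its optimal form to
Chazelle and Friedman~\cite{cf}, is one of the main tools of discrete and
computational geometry. For $n$ hyperplanes, it provides a dissection into
$O(r^d)$ simplices whose interiors meet at most $n/r$ hyperplanes each. Similar
decompositions are known for algebraic varieties of bounded degree~\cite{guth}
and for families definable in distal structures~\cite{cgs}. In these results the
objects have bounded description complexity. In the plane there is also a recent
cutting lemma for general curves, in terms of their number of
crossings~\cite{planar}.

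For general convex sets, the usual proof by random sampling breaks down. An
arrangement of few convex sets need not decompose into few simple cells.
Moreover, already for pairwise disjoint convex sets in $\R^3$, the subfamilies
determined by half-spaces can have arbitrarily large VC-dimension~\cite{gims}.
We show that the cutting lemma holds nevertheless, and that the depth is the
only obstacle.

\begin{theorem}\label{ThmMain}
For every $d\ge1$ there are $c,\gamma>0$ with the following property. Let $\F$
be a family of $n$ compact convex sets in $\R^d$ of depth $\omega$, let
$r\ge1$, and let $0<\eta\le1$. Then every simplex $S\subset\R^d$ has a
dissection into $O(\eta^{-c}r^d)$ simplices, each of which meets at most
\[
(1+\eta)\,\omega+\frac nr
\]
members of $\F$. More precisely, if $X$ is the number of $d$-element subfamilies
of $\F$ with a common point, then
$O\bigl(\eta^{-c}(r^{d-\gamma}+Xr^d/n^d)\bigr)$ simplices suffice.
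\end{theorem}

The term $\omega$ cannot be avoided, since a simplex containing a deepest point
meets $\omega$ sets. The order $r^d$ is optimal whenever $d\le\omega\le n/r$.
To see this, take hyperplanes in general position, intersect them with a huge
simplex $S$, and repeat each $\lfloor\omega/d\rfloor$ times. Every $d$ of these
sets have a common point. Hence at least $\binom nd/\binom sd\ge(n/s)^d$
simplices are needed if each is to meet at most $s$ sets, where $d\le s\le n$.

The proof, given in Section~\ref{SecMain}, has two main ingredients. The first
is a transference principle: a family of small depth is dominated by a
probability distribution on hyperplanes (Proposition~\ref{PropTransfer}). By
itself it gives the theorem only for $r$ up to a small power of $n/\omega$, and
iterating it loses a constant factor in every round. The second ingredient
(Lemma~\ref{LemGrid}) turns grids of these hyperplanes into intersection points
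of the convex sets. This lets us remove the loss by the hierarchical counting of
Chazelle~\cite{chazelle}.

\heading{Consequences for nerves.}
The following corollaries are proved in Section~\ref{SecNerves}.

\begin{corollary}\label{CorCover}
Let $\K$ be a $d$-representable complex on $n$ vertices whose faces have at most
$\omega$ vertices, and let $2\omega\le s\le n$. Then there are $O((n/s)^d)$ sets
of at most $s$ vertices such that every face of $\K$ is contained in one of
them.
\end{corollary}

The example above shows that this bound is tight for $\omega\ge d$. When $s$ is
bounded, the corollary amounts to the familiar bound $O(n^d)$ on the number of
maximal faces, which holds for all $d$-collapsible complexes. For large $s$ it
has no such counterpart. With $s=n/2$ it gives a bounded number of sets, whereas
the lines of a projective plane of order $q$ require $\Omega(q)$.

\begin{corollary}\label{CorST}
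Let $k,\lambda$ be positive integers, and let $\K$ be a $d$-representable
complex on $n$ vertices whose faces have at most $k^2/(4\lambda)$ vertices. Then
every collection of $k$-vertex faces of $\K$, any two of which share at most
$\lambda$ vertices, has size
\[
O\left(\frac{\lambda^{d-1}n^d}{k^{2d-1}}+\frac nk\right).
\]
\end{corollary}

For $d=2$ and $\lambda=1$ this is the Szemer\'edi--Trotter
bound~\cite{st} $O(n^2/k^3+n/k)$, with arbitrary convex sets in place of lines.
Some assumption on the depth is necessary, because every incidence structure can
be realized by convex polygons inscribed in a circle.

Corollary~\ref{CorST} shows that projective planes are very far from being
representable. Assign convex sets in $\R^d$ to the lines of a plane of order
$q$, so that no point lies in more than $q^2/4$ of the sets. Then only $O(q)$ of
the $q^2+q+1$ pencils of lines can correspond to intersecting subfamilies.

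Finally, we obtain an analogue of Beck's theorem~\cite{beck}. It extends
Tancer's theorem from projective planes to all finite linear spaces.

\begin{corollary}\label{CorBeck}
Let $\K$ be a $d$-representable complex on $n$ vertices in which every two
vertices lie in exactly one maximal face. Then $\K$ has a face with more than
$n/4$ vertices, or it has $\Omega(n^2)$ maximal faces.
\end{corollary}

All our results concern fixed $d$, and the constants are large. We do not know
whether Theorem~\ref{ThmMain} holds with $\eta=0$ and $O(r^d)$ simplices. Our
arguments also leave open the order of magnitude of weak $\varepsilon$-nets, a
problem emphasized in~\cite{akmm}.

\section{Proof of the main result}\label{SecMain}

Families are indexed, and they may contain repeated or empty sets. We assume
that some member is nonempty, so $\omega\ge1$. For a set $\Delta\subseteq\R^d$,
let $\F(\Delta)$ be the subfamily of the members meeting $\Delta$. A hyperplane
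\emph{cuts} a set if the set has points in both of its open half-spaces.

We use the cutting lemma for hyperplanes in its weighted form; see
\cite{cf,matousek91} and \cite[Section~6.5]{matousek02}.

\begin{theorem}[Cutting lemma]\label{ThmCF}
Let a finitely supported probability distribution on hyperplanes in $\R^d$ be
given, and let $r\ge1$. Then every simplex has a dissection into $O(r^d)$
simplices, each of which is cut with probability at most $1/r$.
\end{theorem}

We also need the following standard facts; see~\cite{matousek02}.

(i) Every Borel probability measure on $\R^d$ has a \emph{centerpoint}, that is,
a point $x$ such that every closed half-space containing $x$ has measure at
least $1/(d+1)$.

(ii) (Vapnik and Chervonenkis~\cite{vc}) There is $m=m(d)$ with the following
property. Draw $m$ independent points from a Borel probability measure on
$\R^d$. With probability at least $1/2$, the measure of every closed half-space
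differs by at most $1/(2d+2)$ from the fraction of the points lying in it.

(iii) (Haussler and Welzl~\cite{hw}) Let $b\ge2$, and consider a random trial
that produces a hyperplane or nothing. With probability at least $2/3$, a
suitable number $u=O(b\log b)$ of independent trials produces, for every simplex
that is cut with probability greater than $1/b$, a hyperplane cutting it.

Finally, we need a form of the minimax theorem.

\begin{lemma}\label{LemMinimax}
Let $Z$ be a compact metric space, and let $g_1,g_2,\dots$ be lower
semicontinuous real functions on $Z$, each with finitely many values. Suppose
that for every Borel probability measure $\mu$ on $Z$ there is $j$ with
$\int g_j\,d\mu>0$. Then some finite convex combination of the $g_j$ is positive
on all of $Z$.
\end{lemma}

\begin{proof}
Suppose not. For every $N$, the minimax theorem for finite games gives a
probability measure $\mu_N$ with $\int g_j\,d\mu_N\le0$ for all $j\le N$. A
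subsequence of the $\mu_N$ converges weakly to a probability measure $\mu$. By
lower semicontinuity, $\int g_j\,d\mu\le0$ for every $j$, a contradiction.
\end{proof}

\heading{From convex sets to hyperplanes.}
Let $\F=(K_1,\dots,K_n)$ be a family of compact convex sets. A
\emph{configuration} $z$ consists of a nonempty set $I(z)\subseteq[n]$ together
with a point $z_i\in K_i$ for every $i\in I(z)$. The configurations form a
compact space $Z$, the disjoint union of the products $\prod_{i\in I}K_i$. Let
$y(z)$ be the point of $z$ with the smallest index. We say that a hyperplane
cuts $z$ if it cuts the set of the points $z_i$. This is an open condition, both
in $z$ and in the hyperplane.

We fix a countable dense set $\HH$ of hyperplanes, no $d+1$ of which have a
common point. By Fatou's lemma, the probability of cutting a random
configuration has the same supremum over $\HH$ as over all hyperplanes.

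\begin{proposition}\label{PropTransfer}
Let $\F$ have depth $\omega$. There is a finitely supported probability
distribution $\pi$ on pairs $(i,h)\in[n]\times\HH$, with $i$ uniformly
distributed, such that every convex set $\Delta\subseteq\R^d$ satisfies
\[
\frac{|\F(\Delta)|}{n}\le(2d+2)\,
\pi\bigl\{(i,h):K_i\text{ meets }\Delta\text{ and }h\text{ cuts }\Delta\bigr\}
+\Bigl(\frac{3\omega}{n}\Bigr)^{1/m}.
\]
\end{proposition}

The dual statement, which is what we verify, is close to a theorem of
Mart\'{\i}nez-Sandoval, Rold\'an-Pensado and Rubin~\cite{mrr}: if many pairs
from two families of convex sets intersect, then a point lies in many sets of
the first family or a hyperplane meets many sets of the second. For us it is
essential that the dependence on the hyperplanes is linear. Centerpoints are
used in a similar way in constructions of weak
$\varepsilon$-nets~\cite{ceggsw,mw}, and the use of duality follows Alon and
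Kleitman~\cite{ak}.

\begin{proof}[Proof of Proposition~\ref{PropTransfer}]
Put $\beta=(3\omega/n)^{1/m}$. For $\mathbf h=(h_1,\dots,h_n)\in\HH^n$, let
\[
g_{\mathbf h}(z)=\frac{2d+2}{n}\,
\bigl|\{i\in I(z):h_i\text{ cuts }z\}\bigr|-\frac{|I(z)|}{n}+\beta .
\]
These functions are lower semicontinuous. To check the assumption of
Lemma~\ref{LemMinimax}, let $z$ be a random configuration with an arbitrary
distribution $\mu$, and set
\[
\varphi_i=\Pr[i\in I(z)],\qquad
\kappa_i=\sup_h\Pr[i\in I(z)\text{ and }h\text{ cuts }z].
\]
Let $J=\{i:\varphi_i>(2d+2)\kappa_i\}$. Draw independent configurations
$z^1,\dots,z^m$ from $\mu$, and let $x$ be the lexicographically smallest
centerpoint of $y(z^1),\dots,y(z^m)$. We claim that
\begin{equation}\label{EqCenter}
\Pr[x\in K_i]\ge\varphi_i^m/2\qquad\text{for every }i\in J.
\end{equation}

With probability $\varphi_i^m$, the index $i$ belongs to all the sets $I(z^j)$.
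Conditioned on this event, the points $y(z^j)$ are independent samples from the
distribution $\mu_i$ of $y(z)$ given $i\in I(z)$. By~(ii), with conditional
probability at least $1/2$, every closed half-space containing $x$ has
$\mu_i$-measure at least $1/(2d+2)$. Suppose that this happens and that
$x\notin K_i$. Let $h$ be a hyperplane strictly separating $x$ from $K_i$. It
cuts every $z$ for which $i\in I(z)$ and $y(z)$ lies strictly on the side
of~$x$. Hence $\kappa_i\ge\varphi_i/(2d+2)$, contrary to $i\in J$. This
proves~\eqref{EqCenter}.

The point $x$ lies in at most $\omega$ sets, so
$\sum_{i\in J}\varphi_i^m\le2\omega$. By Jensen's inequality,
$\frac1n\sum_{i\in J}\varphi_i\le(2\omega/n)^{1/m}<\beta$. Therefore
\[
\sup_{\mathbf h}\int g_{\mathbf h}\,d\mu
=\frac1n\sum_{i=1}^n\bigl((2d+2)\kappa_i-\varphi_i\bigr)+\beta>0 .
\]

Lemma~\ref{LemMinimax} now gives a finitely supported random $\mathbf h$ with
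$\mathbb E\,g_{\mathbf h}(z)>0$ for every $z\in Z$. Let $\pi$ be the
distribution of $(i,h_i)$, where $i$ is uniform and independent of $\mathbf h$.
Given a convex set $\Delta$ with $\F(\Delta)$ nonempty, form a configuration $z$
by choosing a point of $K_i\cap\Delta$ for every $K_i$ that meets $\Delta$.
Every hyperplane cutting $z$ cuts $\Delta$, so the inequality
$\mathbb E\,g_{\mathbf h}(z)>0$ implies the required one.
\end{proof}

A simpler version of this argument works for any depth. We will use it in the
last few rounds of the construction.

\begin{lemma}\label{LemExcess}
Let $\F$ consist of $n$ compact convex sets and have depth at most $\omega$,
where $\omega<n$. Then every simplex has a dissection into $O(1)$ simplices,
each meeting at most $\omega+\bigl(1-\frac1{2d+2}\bigr)(n-\omega)$ members
of~$\F$.
\end{lemma}

\begin{proof}
Let $Z'$ be the compact space of configurations with
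$n-|I(z)|<(n-\omega)/(2d+2)$. We need a dissection in which no simplex contains
a configuration from $Z'$, so we may assume that $Z'\ne\emptyset$.

Consider any distribution on $Z'$, and let $x$ be a centerpoint of the
distribution of $y(z)$. At least $n-\omega$ sets $K_i$ miss $x$, and by
averaging one of them satisfies $\Pr[i\notin I(z)]<1/(2d+2)$. A hyperplane
strictly separating this set from $x$ cuts $z$ with probability greater than
$\frac1{d+1}-\frac1{2d+2}=\frac1{2d+2}$.

By Lemma~\ref{LemMinimax}, some finitely supported distribution on $\HH$ cuts
every $z\in Z'$ with probability greater than $1/(2d+2)$. Apply
Theorem~\ref{ThmCF} to it with $r=2d+2$.
\end{proof}

\heading{From hyperplanes back to convex sets.}
The hyperplane $h$ in a pair $(i,h)$ need not meet $K_i$. So a common point of
$d$ such hyperplanes says nothing about the corresponding convex sets. A large
grid of such points does, provided that the sets come close to them.

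\begin{lemma}\label{LemGrid}
For every $d$ there is $t$ with the following property. For $l\in[d]$ and
$a\in[t]$, let $h_{l,a}$ be a hyperplane and $K_{l,a}$ a compact convex set in
$\R^d$. Suppose that for every $\alpha\in[t]^d$ the hyperplanes
$h_{1,\alpha_1},\dots,h_{d,\alpha_d}$ have exactly one common point $y_\alpha$,
and that $y_\alpha$ lies in the interior of a simplex $\Delta_\alpha$ such that

{\rm(a)} $\Delta_\alpha$ meets $K_{l,\alpha_l}$ for every $l$, and

{\rm(b)} $\Delta_\alpha$ is not cut by any $h_{l,a}$ with $a\ne\alpha_l$.

\noindent
Then $K_{1,\alpha_1}\cap\dots\cap K_{d,\alpha_d}\ne\emptyset$ for some $\alpha$.
\end{lemma}

\begin{proof}
Let $f_{l,a}$ be an affine function with zero set $h_{l,a}$. By~(b), if
$a\ne\alpha_l$, then $f_{l,a}(y_\alpha)\ne0$, and $f_{l,a}$ does not take the
opposite sign on $\Delta_\alpha$.

First we make the signs regular. Color every $d$-tuple $(A_1,\dots,A_d)$ of
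two-element subsets of $[t]$ by the list of the signs of $f_{l,a}(y_\alpha)$ for
$l\in[d]$, $a\in A_l$ and $\alpha\in A_1\times\dots\times A_d$. Here the
elements of each $A_l$ are taken in increasing order. If $t$ is large, the
product Ramsey theorem~\cite{grs} gives five indices in each coordinate on which
the coloring is constant. We rename them $1,\dots,5$.

A middle index can serve as the smaller as well as the larger element of a pair.
It follows that the sign of $f_{l,a}(y_\alpha)$ depends only on $l$ and on the
sign of $\alpha_l-a$. If we vary only $\alpha_l$, the points $y_\alpha$ are
distinct and collinear. Among three of them, the hyperplane $h_{l,a}$ through
the middle one separates the other two, so both signs occur. After changing the
signs of some of the functions, we may thus assume that
\[
f_{l,a}(y_\alpha)\ \text{ has the sign of }\ \alpha_l-a .
\]

We show that $K_{1,3},\dots,K_{d,3}$ have a common point. For
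$\theta\in[0,1]^d$ put
\[
g_l^\theta=(1-\theta_l)f_{l,2}+\theta_lf_{l,4}\qquad(l\in[d]).
\]
On $\Delta_\alpha$, this function is nonpositive if $\alpha_l=1$ and nonnegative
if $\alpha_l=5$, with strict inequality at $y_\alpha$. So the image of the
affine map $(g_1^\theta,\dots,g_d^\theta)\colon\R^d\to\R^d$ meets every open
orthant, and hence the map is a bijection. Let $p(\theta)$ be its unique zero.
It depends continuously on $\theta$.

Fix $l$ and all the coordinates $\theta_k$ with $k\ne l$. We claim that
\[
T_l=\{\theta_l\in[0,1]:p(\theta)\in K_{l,3}\}
\]
is a nonempty interval. Let $L$ be the line on which all $g_k^\theta$ with
$k\ne l$ vanish. For every $\alpha$ with $\alpha_l=3$ and $\alpha_k\in\{1,5\}$
for $k\ne l$, choose a point of $K_{l,3}\cap\Delta_\alpha$. The images of these
points under $(g_k^\theta)_{k\ne l}$ meet every closed orthant of $\R^{d-1}$.
Therefore some convex combination $x$ of the points lies on $L$. We have
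$x\in K_{l,3}$ and $f_{l,2}(x)\ge0\ge f_{l,4}(x)$. Thus $x=p(\theta)$ for a
suitable $\theta_l$, and $T_l\ne\emptyset$.

If two values of $\theta_l$ give the same point $p(\theta)$, then both $f_{l,2}$
and $f_{l,4}$ vanish there, and all values give this point. So the continuous
map $\theta_l\mapsto p(\theta)\in L$ is constant or injective, and in particular
monotone. Since $K_{l,3}$ is convex, $T_l$ is an interval.

The correspondence $\theta\mapsto T_1\times\dots\times T_d$ on $[0,1]^d$ has
nonempty convex values and a closed graph. By Kakutani's theorem it has a fixed
point $\theta$, and then $p(\theta)$ lies in every $K_{l,3}$.
\end{proof}

\heading{One round of the construction.}
The next lemma combines the two ingredients. Its point is the factor $1/2$.

\begin{lemma}\label{LemRound}
For every $d$ there are an integer $\rho\ge2$ and numbers $0<\delta<1$ and $C$
with the following property. Let $\F$ consist of $n$ compact convex sets in
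$\R^d$ and have depth at most $\delta n$. Then every simplex $S$ has a
dissection into at most $C$ simplices, each meeting at most $n/\rho$ members of
$\F$. If at most $\delta n^d$ of the $d$-element subfamilies have a common
point, then $\rho^d/2$ simplices suffice.
\end{lemma}

\begin{proof}
We will choose large integers $b$ and $R$ and a small $\delta$, in this order
and depending only on $d$. Put $\rho=bR$ and $R'=(4d+4)R$, and let $\pi$ be
given by Proposition~\ref{PropTransfer}.

By Theorem~\ref{ThmCF}, there is a dissection $\D$ of $S$ into $O(R^d)$
simplices, each of which is cut by the hyperplane of a $\pi$-random pair with
probability at most $1/R'$. Call a sequence of pairs
$(i_1,h_1),\dots,(i_d,h_d)$ \emph{good for} $\Delta\in\D$ if $h_1,\dots,h_d$
have exactly one common point, this point lies in the interior of $\Delta$, and
each of $K_{i_1},\dots,K_{i_d}$ meets $\Delta$. Let $V_\Delta$ be the
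probability that $d$ independent $\pi$-random pairs are good for $\Delta$. These
events are disjoint, so $V:=\sum_{\Delta\in\D}V_\Delta\le1$.

We refine each $\Delta\in\D$ as follows. Let $\pi_\Delta$ be the restriction of
$\pi$ to the pairs $(i,h)$ such that $K_i$ meets $\Delta$ and $h$ cuts $\Delta$.
The measure $R'\pi_\Delta$ has total mass at most $1$. We regard it as a random
trial, which produces nothing with the remaining probability, and we make
$u=O(b\log b)$ independent trials as in~(iii). The expected number of vertices
of the resulting hyperplane arrangement in the interior of $\Delta$ is at most
$(uR')^dV_\Delta$. By Markov's inequality, we can fix an outcome that satisfies
the conclusion of~(iii) and has at most $3(uR')^dV_\Delta$ such vertices.

The chosen hyperplanes divide $\Delta$ into polytopes. This subdivision has
$O(u^{d-1})$ vertices on the boundary of $\Delta$. By the choice of $\HH$, every
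vertex lies on at most $d$ of the hyperplanes, and so it belongs to $O(1)$
faces. Hence the barycentric subdivision has $O(u^{d-1}+(uR)^dV_\Delta)$
simplices. Altogether we obtain a dissection of $S$ into at most
\begin{equation}\label{EqSize}
C_0R^d\,(u^{d-1}+u^dV)
\end{equation}
simplices, where $C_0$ depends only on $d$.

A new simplex $\Delta'\subseteq\Delta$ is not cut by any hyperplane chosen for
$\Delta$. So by~(iii), the pairs $(i,h)$ for which $K_i$ meets $\Delta'$ and $h$
cuts $\Delta'$ have $\pi$-measure at most $1/(bR')$. If $\delta$ is small
enough, Proposition~\ref{PropTransfer} gives
\[
\frac{|\F(\Delta')|}{n}\le\frac1{2\rho}+(3\delta)^{1/m}\le\frac1\rho .
\]
Together with~\eqref{EqSize} and $V\le1$, this proves the first assertion.

Now we fix $b$ so large that $2C_0u^{d-1}\le b^d/2$. If $V\le1/u$,
then~\eqref{EqSize} is at most $\rho^d/2$. It remains to show that $V>1/u$ is
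impossible when at most $\delta n^d$ of the $d$-element subfamilies have a
common point.

Suppose that $V>1/u$. Take $t$ from Lemma~\ref{LemGrid}, and draw independent
$\pi$-random pairs $(i_{l,a},h_{l,a})$ for $l\in[d]$ and $a\in[t]$. Every
$\alpha\in[t]^d$ selects a sequence of $d$ pairs. By Jensen's inequality,
applied once in each coordinate, with probability at least
$V^{t^d}>u^{-t^d}$ every one of these sequences is good for some simplex
$\Delta_\alpha\in\D$. We compare this with two other events.

The first is that, for some $\alpha$ with a good sequence, $\Delta_\alpha$ is
cut by a hyperplane $h_{l,a}$ with $a\ne\alpha_l$. Such a hyperplane is
independent of the pairs selected by $\alpha$, so this event has probability at
most $dt^{d+1}/R'$.

The second is that the $d$ sets selected by some $\alpha$ have a common point.
For a fixed $\alpha$, the indices are independent and uniform. Two of them
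coincide with probability at most $d^2/n\le d^2\delta$, since
$1\le\omega\le\delta n$. They are distinct and select intersecting sets with
probability at most $d!\,\delta$. So the second event has probability at most
$t^d(d^2+d!)\delta$.

For large $R$ and small $\delta$, the two probabilities add up to less than
$u^{-t^d}$. Then there is an outcome in which all the sequences are good and
neither event occurs. This contradicts Lemma~\ref{LemGrid}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmMain}]
Let $\rho,\delta,C$ be as in Lemma~\ref{LemRound}, and put
\[
\delta_1=\frac{\delta}{2d+2},\qquad
s=\Bigl\lceil\max\Bigl(\frac nr,\frac{\omega}{\delta_1}\Bigr)\Bigr\rceil .
\]
Let $L\ge0$ be the least integer with $s\rho^L\ge n$. Then $\rho^L\le\rho r$.
Set $n_k=s\rho^{L-k}$. We construct dissections $\D_0=\{S\},\D_1,\dots,\D_L$ of
$S$ such that every simplex of $\D_k$ meets at most $n_k$ members of $\F$.

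Let $k<L$ and $\Delta\in\D_k$. If $\Delta$ meets no member, we keep it.
Otherwise we take the sets $K\cap\Delta$ with $K\in\F(\Delta)$, add empty sets
to get exactly $n_k$ members, and apply Lemma~\ref{LemRound} to $\Delta$. This
is allowed, because $\omega\le\delta_1n_k$. Call $\Delta$ \emph{rich} if more
than $\delta n_k^d$ of the $d$-element subfamilies have a common point in
$\Delta$. A rich simplex is replaced by at most $C$ simplices, and any other by
at most $\rho^d/2$. This defines $\D_{k+1}$.

Next we count the rich simplices. If $d$ compact convex sets in $\R^{d-1}$
intersect, then the lexicographic minimum of their intersection is also the
lexicographic minimum of the intersection of some $d-1$ of
them~\cite[Lemma~8.1.2]{matousek02}. This point lies in at most $\omega$ sets.
Hence at most $\omega n_k^{d-1}$ of the $d$-element subfamilies have a common
point in a given facet of $\Delta$ (for $d=1$ this is immediate). So at most
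$(d+1)\omega n_k^{d-1}\le\delta n_k^d/2$ of them have a common point on the
boundary of $\Delta$.

If $\Delta$ is rich, then more than $\delta n_k^d/2$ subfamilies have a common
point in $\Delta$ and none on its boundary. The intersection of such a subfamily
is convex, and therefore it lies entirely in the interior of $\Delta$. Thus no
subfamily is counted for two simplices, and there are at most
$2X/(\delta n_k^d)$ rich simplices in $\D_k$. Consequently
\[
|\D_{k+1}|\le\frac{\rho^d}{2}\,|\D_k|+\frac{2CX}{\delta n_k^d}.
\]
The numbers $\tau_k=|\D_k|\,n_k^d$ satisfy $\tau_{k+1}\le\tau_k/2+O(X)$, and so
$\tau_L\le2^{-L}n_0^d+O(X)$. With $\gamma=\log_\rho2$ we get
\[
|\D_L|\le\rho^{(d-\gamma)L}+O(X/s^d)=O\bigl(r^{d-\gamma}+Xr^d/n^d\bigr).
\]

Every simplex of $\D_L$ meets at most $s\le n/r+2\omega/\delta_1$ members. We
finish with $j$ rounds of Lemma~\ref{LemExcess}, applied to $\Delta$ and
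$\F(\Delta)$ for each current simplex $\Delta$ that meets more than $\omega$
members. Here $j=O(1+\log(1/\eta))$ is chosen so that
$(1-\frac1{2d+2})^j\le\eta\delta_1/2$. Afterwards every simplex meets at most
\[
\omega+\frac{\eta\delta_1}{2}\,s\le(1+\eta)\omega+\frac nr
\]
members. These rounds multiply the number of simplices by $O(\eta^{-c})$ for
some $c=c(d)$. This proves the more precise bound, and the other one follows
from $X\le n^d$.
\end{proof}

\section{Proofs of the consequences for nerves}\label{SecNerves}

\begin{proof}[Proof of Corollary~\ref{CorCover}]
As in~\cite{tancer}, we may assume that the convex sets representing $\K$ are
compact. Indeed, choose a common point for every nonempty face, and replace each
set by the convex hull of the chosen points that it contains.

Let $S$ be a simplex containing all the sets. Apply Theorem~\ref{ThmMain} with
$\eta=1/2$ and $r=4n/s$. We obtain $O((n/s)^d)$ simplices, each meeting at most
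$3\omega/2+s/4\le s$ sets. For each simplex, take the vertices whose sets meet
it. The sets of a face have a common point, and they all meet a simplex
containing this point.
\end{proof}

The next argument follows the proof of the Szemer\'edi--Trotter theorem by
cuttings~\cite{cegsw}.

\begin{proof}[Proof of Corollary~\ref{CorST}]
Put $s=k^2/(2\lambda)$. Suppose that a set $A$ of at most $s$ vertices contains
$a$ of the given faces, and that $v\in A$ lies in $a_v$ of these. By the
Cauchy--Schwarz inequality,
\[
(ak)^2\le|A|\sum_{v\in A}a_v^2\le|A|\,(ak+a^2\lambda)
\le|A|\,ak+\frac{(ak)^2}{2}.
\]
Hence $a\le2|A|/k$. If $n\le s$, we take for $A$ the set of all vertices and
get the bound $2n/k$. Otherwise Corollary~\ref{CorCover} covers the faces by
$O((n/s)^d)$ sets of at most $s$ vertices, and the number of the given faces is
\[
O\Bigl(\Bigl(\frac ns\Bigr)^{d}\,\frac sk\Bigr)
=O\Bigl(\frac{\lambda^{d-1}n^d}{k^{2d-1}}\Bigr).\qedhere
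\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CorBeck}]
Suppose that every face has at most $n/4$ vertices. By
Corollary~\ref{CorCover}, the faces are covered by $M=O(1)$ sets of at most
$n/2$ vertices. Let $A$ be one of these sets, and define
$f(v)=\mathbf 1_A(v)-|A|/n$. Then $\sum_vf(v)=0$ and $|f|\le1$.

Let $\sigma$ range over the maximal faces. Every two vertices lie in exactly one
of them, so
\[
\sum_\sigma\Bigl(\sum_{v\in\sigma}f(v)\Bigr)^2
=\sum_\sigma\sum_{v\in\sigma}f(v)^2+\sum_{v\ne w}f(v)f(w)
\le\sum_\sigma|\sigma|,
\]
where we used $\sum_{v\ne w}f(v)f(w)=-\sum_vf(v)^2\le0$. A face
$\sigma\subseteq A$ contributes at least $|\sigma|^2/4$ to the left-hand side.
Let $N$ be the number of maximal faces. Summing over the $M$ sets $A$ and using
the Cauchy--Schwarz inequality, we obtain
\[
\sum_\sigma|\sigma|^2\le4M\sum_\sigma|\sigma|
\le4M\Bigl(N\sum_\sigma|\sigma|^2\Bigr)^{1/2}.
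\]
Since $\sum_\sigma|\sigma|^2\ge n(n-1)$, this gives $N\ge n(n-1)/(16M^2)$.
\end{proof}

\end{document}
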